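\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title{Restriction of stable sheaves to curves on abelian surfaces}
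\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be an abelian surface or a projective $K3$ surface over $\CC$. An element of $\ZZ\oplus\NS(X)\oplus\ZZ$ is called a Mukai vector. We use the even pairing
\[
\langle (r,c,a),(r',c',a')\rangle:=c\cdot c'-ra'-r'a
\]
and write $v^2:=\langle v,v\rangle$. A coherent sheaf $E$ has the Mukai vector $v(E):=\ch(E)\sqrt{\td_X}$. For $v$ of positive rank, $\Spl(v)$ denotes the moduli space of simple torsion free sheaves with Mukai vector $v$. It is a smooth algebraic space of dimension $v^2+2$ \cite{Mu2}. For a nef divisor $L$, we set $\mu_L(E):=(c_1(E)\cdot L)/\rk E$. The $\mu_L$-stable sheaves, for $L$ ample, form an open subspace of $\Spl(v)$.

By a \emph{curve} we mean an integral curve $C\subset X$, possibly singular, with $C^2>0$. Its \emph{genus} is the arithmetic genus $g=C^2/2+1$. A vector bundle on $C$ is stable (resp.\ semi-stable) if each non-zero torsion free quotient of smaller rank has greater (resp.\ greater or equal) slope. If $E|_C$ is a stable bundle, then $E$ is $\mu_C$-stable. We study the converse for a general member of the moduli space. Here ``general'' refers to a dense open subset, and ``very general'' to the complement of countably many nowhere dense closed subsets.

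\begin{thm}\label{thm:all}
Let $X$ be an abelian surface and $v$ a Mukai vector of rank $r\geq 3$.
\begin{enumerate}
\item Let $E\in\Spl(v)$ be very general. Then for every curve $C$ of genus at least $5$, the restriction $E|_C$ is a stable bundle if and only if $E$ is $\mu_C$-stable.
\item Let $H$ be ample. A general $\mu_H$-stable sheaf in $\Spl(v)$ restricts to a stable bundle on every curve of genus at least $5$ whose class is proportional to $H$.
\end{enumerate}
\end{thm}

Both bounds are sharp. The statement fails for $r=2$ in every genus, and for $r=3$ in genus $4$ (Proposition \ref{prop:sharp}). If the curve is fixed in advance, then we can treat all ranks and all genera.

\begin{defn}
A pair $(v,C)$ on an abelian surface is \emph{exceptional} if $C$ has genus $2$ and $v=(2,C,0)e^D$ for some $D\in\NS(X)$.
\end{defn}

\begin{thm}\label{thm:fixed}
Let $C$ be a curve on an abelian surface and $v$ a Mukai vector of positive rank.
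\begin{enumerate}
\item A general $\mu_C$-semi-stable sheaf in $\Spl(v)$ restricts to a semi-stable bundle on $C$.
\item If $(v,C)$ is not exceptional, then a general $\mu_C$-stable sheaf in $\Spl(v)$ restricts to a stable bundle on $C$.
\item If $(v,C)$ is exceptional, then $\mu_C$-stable sheaves exist in $\Spl(v)$, and none of them is stable on $C$.
\end{enumerate}
\end{thm}

Under a numerical condition on $v$, the class of the curve need not be related to the polarization.

\begin{cor}\label{cor:any}
Let $X$ be an abelian surface and $H$ an ample divisor. Assume that $\rk v\geq3$, that $v^2>0$, and that there is no Mukai vector $u$ with $u^2=0$ and $\langle u,v\rangle=1$. Then a very general $\mu_H$-semi-stable sheaf in $\Spl(v)$ restricts to a stable bundle on every curve of genus at least $5$ in $X$.
\end{cor}

On a $K3$ surface some condition on $v^2$ is necessary. We prove the following sufficient conditions.

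\begin{thm}\label{thm:K3}
Let $X$ be a $K3$ surface, $H$ an ample divisor and $v$ a Mukai vector of rank $r\geq2$.
\begin{enumerate}
\item Let $C$ be a curve. If $v^2>2r(r-1)$, then a general $\mu_H$-semi-stable sheaf in $\Spl(v)$ restricts to a stable bundle on $C$.
\item If $r\geq4$ and $v^2>2r^2$, then a very general $\mu_H$-semi-stable sheaf in $\Spl(v)$ restricts to a stable bundle on every curve.
\end{enumerate}
\end{thm}

There are counterexamples with $v^2=(r-1)(r-2)$ (Proposition \ref{prop:K3sharp}). So these bounds are asymptotically optimal up to a factor $2$.

The earlier restriction theorems require the curve to have large degree. Mehta and Ramanathan \cite{MR} treat a general $C\in|mH|$ for $m\gg0$. Flenner \cite{Fl} obtains semi-stability on a general curve once $m$ is of the order $r^2H^2$. Bogomolov \cite{Bo} and Langer \cite{La} obtain stability on every smooth curve with a bound depending on the discriminant; see \cite{Fe}, \cite{Ko} for an approach by wall-crossing. On an abelian surface, the bound of \cite{La}, \cite{Ko} reads
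\[
m>\frac{r-1}{r}\,v^2+\frac{1}{r(r-1)H^2}.
\]
For a general bundle on $\mathbb{P}^2$, Kopper \cite{Ko} has a better bound, which still grows with the discriminant, and he suggests an extension to other surfaces. Anghel \cite{An} studied the restriction to the theta divisor of bundles of rank $2$ with $c_2=1,2$ on a Jacobian surface. His case $c_2=1$ is our exceptional pair.

Balaji and Koll\'ar \cite[Question 4]{BK} asked whether, for $H$ very ample, the bound $m\geq4$ gives stability on a general curve, independently of the sheaf. On an abelian surface, Theorem \ref{thm:fixed} gives this for a general member of every moduli space of $\mu_H$-stable sheaves, already for $m\geq1$. If $r\geq 3$, then Theorem \ref{thm:all} gives it for all integral members of all $|mH|$ at once. We make no claim about special sheaves.

As in \cite{Bo} and \cite{La}, we take the elementary transformation along a destabilizing quotient of $E|_C$ and decompose it into stable factors. We compare two estimates for these factors. The first comes from the rank of Mukai's symplectic form (Proposition \ref{prop:rank}). The second comes from the integrality of the Mukai pairing (Lemma \ref{lem:integers}).

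\section{Preliminaries}

\subsection{The 2-form of a family of sheaves}
Let $Z$ be a smooth affine variety. We fix an isomorphism $H^2(X,\cO_X)\cong\CC$. Taking the K\"unneth component of $\ch_2\in H^2(Z\times X,\Omega^2)$ in $H^0(Z,\Omega_Z^2)\otimes H^2(X,\cO_X)$, we get a homomorphism on the Grothendieck group
\[
\sigma:K(Z\times X)\to H^0(Z,\Omega^2_Z).
\]
Let $\cF$ be a $Z$-flat coherent sheaf with the Kodaira--Spencer map $\ks:T_zZ\to\Ext^1(\cF_z,\cF_z)$. Then, up to a universal non-zero constant,
\begin{equation}\label{eq:trace}
\sigma(\cF)_z(\xi,\xi')=\tr(\ks(\xi)\circ\ks(\xi')).
\end{equation}
See \cite[sect.\ 10.1, 10.3]{HL}. The additivity of this form is also used in \cite{OG}. By Serre duality, the trace pairing on $\Ext^1(\cF_z,\cF_z)$ is non-degenerate \cite{Mu2}. Hence if $\cF_z$ is simple, then
\begin{equation}\label{eq:rankform}
\rk\sigma(\cF)_z\leq v(\cF_z)^2+2,
\end{equation}
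with equality if $\ks$ is surjective.

\begin{lem}\label{lem:curve}
Let $\mathcal{C}\subset Z\times X$ be a flat family of curves of genus $g$, and $\cQ$ a $Z$-flat coherent sheaf on $\mathcal{C}$. If $\mathcal{C}$ is a constant family, then $\sigma(\cQ)=0$. In any case, $\rk\sigma(\cQ)_z\leq2g$ for a general $z$.
\end{lem}

\begin{proof}
Assume that $\mathcal{C}=Z\times C$, and let $\nu:Z\times\widetilde C\to Z\times C$ be the normalization. The kernel and the cokernel of $\cQ\to\nu_*\nu^*\cQ$ are filtered by sheaves on the subvarieties $Z\times\{p\}$, where $p$ is a singular point of $C$. Such sheaves are direct images from $Z\times\widetilde C$. So it suffices to treat $\cQ=\nu_*\cG$ with $\cG$ locally free. The Kodaira--Spencer classes then come from $\Ext^1_{\widetilde C}(\cG_z,\cG_z)$, and their products come from $\Ext^2_{\widetilde C}(\cG_z,\cG_z)=0$. Thus $\sigma(\cQ)=0$.

In general, $\mathcal{C}$ defines a morphism from $Z$ to the Hilbert scheme of $X$. The tangent space of the latter at a curve $C$ is $H^0(C,\omega_C)$, which has dimension $g$. The fiber through a general $z$ is therefore smooth of codimension at most $g$, and $\sigma(\cQ)$ vanishes on it by the first part. An alternating form with an isotropic subspace of codimension at most $g$ has rank at most $2g$.
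\end{proof}

\subsection{Generic sheaves}
We cover $\Spl(v)$ by countably many \'etale charts $T\to\Spl(v)$, where $T$ is a smooth affine variety carrying a universal family $\cE$. Let $\Bbbk\subset\CC$ be a countable algebraically closed field over which $X$ and all the $(T,\cE)$ are defined.

\begin{defn}
A sheaf $E\in\Spl(v)$ is \emph{generic} if $E\cong\cE_y$ for a point $y\in T(\CC)$ of some chart which lies over the generic point of $T_\Bbbk$.
\end{defn}

A very general sheaf is generic. Every non-empty open subset of $\Spl(v)$ contains a generic sheaf. Hence a constructible property of all generic sheaves in an open subset holds for a general sheaf in that subset.

\begin{prop}\label{prop:rank}
Let $E\in\Spl(v)$ be generic. Assume that
\[
[E]=\sum_{i}\pm[F_i]+[Q]\quad\text{in }K(X),
\]
where the $F_i$ are simple sheaves and $Q$ is a coherent sheaf on a curve $C$ of genus $g$. Then
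\[
v^2+2\leq\sum_i(v(F_i)^2+2)+2g.
\]
The term $2g$ can be omitted if $Q=0$, or if $C$ is defined over $\Bbbk$.
\end{prop}

\begin{proof}
The relation is a consequence of finitely many short exact sequences. These sequences and the curve $C$ descend to a finitely generated $\Bbbk$-algebra $R\subset\CC$. We may assume that $R$ contains the coordinate ring of $T_\Bbbk$, embedded by $y$, and that $E$ descends to the pull-back of $\cE$. After localizing $R$, we may also assume that
\begin{itemize}
\item $\operatorname{Spec}R\to T_\Bbbk$ is smooth, and all the sheaves are flat over $R$;
\item the $F_i$ extend to families of simple sheaves;
\item $C$ extends to a flat family of geometrically integral curves, which is constant if $C$ is defined over $\Bbbk$.
\end{itemize}
On $Z:=\operatorname{Spec}(R\otimes_\Bbbk\CC)$ we get families with
\[
\sigma(\cE_Z)=\sum_i\pm\sigma(\cF_i)+\sigma(\cQ).
\]
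Since $Z\to T$ is smooth, the left-hand side has rank $v^2+2$. The assertion follows from \eqref{eq:rankform} and Lemma \ref{lem:curve}.
\end{proof}

\subsection{Numerical remarks}
For a Mukai vector $w$ of rank $r>0$, we set $\delta(w):=c_1(w)/r$. Then
\begin{equation}\label{eq:coord}
w=\Bigl(r,\ r\delta(w),\ \frac{r\delta(w)^2}{2}-\frac{w^2}{2r}\Bigr).
\end{equation}
If $w'$ has rank $r'>0$, this gives
\begin{equation}\label{eq:pair}
2\langle w,w'\rangle=\frac{r'}{r}w^2+\frac{r}{r'}w'^2-rr'(\delta(w)-\delta(w'))^2.
\end{equation}
Multiplication by $e^D$, $D\in\NS(X)\otimes\mathbb{Q}$, preserves the pairing.

A torsion free sheaf $F$ which is $\mu_L$-stable for a nef divisor $L$ is simple. Hence $v(F)^2\geq-2$. If $X$ is abelian, then $v(F)^2\geq0$, because $H^1(X,\cO_X)$ is a direct summand of $\Ext^1(F,F)$.

\begin{lem}\label{lem:degone}
Let $C$ be a curve on an abelian surface. There is no $D\in\NS(X)$ with $D^2\geq0$ and $D\cdot C=1$.
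\end{lem}

\begin{proof}
The Hodge index theorem gives $D^2=0$, so $D$ is the class of an elliptic curve $\Gamma$. Then $C\to X/\Gamma$ is finite of degree one, hence an isomorphism. This contradicts $g\geq2$.
\end{proof}

\section{Proof of the theorems}

\subsection{The elementary transformation}\label{subsect:elem}
Let $C$ be a curve of genus $g$, and set $h:=C^2/2=g-1$. Let $E\in\Spl(v)$ be $\mu_C$-semi-stable of rank $r$, and set $\mu:=\mu_C(E)$, $\delta:=\delta(v)$. We assume that $E|_C$ is not a stable bundle.

For a sheaf $Q$ of rank $\rho$ on $C$, we write $\deg Q:=\chi(Q)+\rho h$. Thus $\deg E|_C=r\mu$. If $E|_C$ is torsion free, then $E$ has depth $2$ along $C$, and so $E|_C$ is locally free. Hence $E|_C$ has a torsion free quotient $Q$ of rank $\rho$ such that, with
\[
e:=\rho\mu-\deg Q,
\]
one of the following holds:
\begin{enumerate}
\item[(i)] $\rho=r$ and $e>0$;
\item[(ii)] $0<\rho<r$ and $e\geq0$.
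\end{enumerate}
We can choose $Q$ with $e>0$, unless $E|_C$ is a semi-stable bundle.

We set $E':=\ker(E\to Q)$, so that $E(-C)\subset E'\subset E$. Taking successively a saturated subsheaf of maximal slope, and of minimal rank among these, we obtain a filtration of $E'$. Its factors $F_1,\dots,F_s$ are torsion free and $\mu_C$-stable, with non-increasing slopes. We set
\[
v_i:=v(F_i),\quad r_i:=\rk F_i,\quad \eta_i:=\delta-\delta(v_i),\quad x_i:=\frac{\eta_i\cdot C}{2h}.
\]
Then $\sum r_i\eta_i=\rho C$. Since $F_1\subset E$ and $E(-C)\to F_s$ is generically surjective, $0\leq x_i\leq1$ for all $i$. Moreover
\begin{equation}\label{eq:strict}
0<x_i<1\quad\text{if $E$ is $\mu_C$-stable and (ii) holds.}
\end{equation}
Indeed, this follows from stability if $s\geq2$, and $x_1=\rho/r$ if $s=1$.

We multiply $v=\sum v_i+v(Q)$ by $e^{-\delta}$ and compare the last components. By \eqref{eq:coord} and $v(Q)e^{-\delta}=(0,\rho C,-e-\rho h)$, we get
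\begin{equation}\label{eq:main}
\frac{v^2}{r}=\sum_i\frac{v_i^2}{r_i}+\kappa,\qquad
\kappa:=2e+\sum_ir_i\,\eta_i\cdot(C-\eta_i).
\end{equation}
The same computation for $v=v(E')+v(Q)$ gives
\begin{equation}\label{eq:Eprime}
v^2-v(E')^2=2h\rho(r-\rho)+2re.
\end{equation}

Let $b_i\in\{0,1\}$ be an integer nearest to $x_i$. There is a choice only if $x_i=1/2$. We set
\begin{gather*}
u_i:=b_i-x_i,\qquad w_i:=v(F_i(b_iC)),\qquad \tau:=v-\sum_iw_i,\\
k:=\sum_ir_iu_i,\qquad P:=\sum_ir_i|u_i|,\qquad t:=e+hP,\qquad
N:=\frac12\Bigl(v^2-\sum_iv_i^2\Bigr).
\end{gather*}
Then $|u_i|\leq1/2$, and $k=\sum r_ib_i-\rho$ is an integer. By the Hodge index theorem,
\begin{equation}\label{eq:kappa}
\kappa\geq2e+2h\sum_ir_i|u_i|(1-|u_i|)\geq 2e+hP\geq t.
\end{equation}
The class $\zeta_i:=\delta(w_i)-\delta=b_iC-\eta_i$ satisfies
\[
\zeta_i\cdot C=2hu_i,\qquad \eta_i\cdot(C-\eta_i)+\zeta_i^2=2h|u_i|.
\]
Hence \eqref{eq:coord} and \eqref{eq:main} imply
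\begin{equation}\label{eq:tau}
\tau e^{-\delta}=(0,-kC,-t).
\end{equation}

\begin{lem}\label{lem:upper}
Assume that $E$ is generic.
\begin{enumerate}
\item $N\leq s-1+g$.
\item If $C$ is defined over $\Bbbk$, then $N\leq s-1$.
\item If $P<1$, then $k=0$, $t$ is an integer, and $N\leq s-1+t$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), apply Proposition \ref{prop:rank} to $[E]=\sum[F_i]+[Q]$.

Assume that $P<1$. Since $|k|\leq P$, we have $k=0$. Therefore
\begin{equation}\label{eq:half}
\sum_{b_i=0}r_i|u_i|=\sum_{b_i=1}r_i|u_i|=\frac P2<\frac12.
\end{equation}
In particular no $x_i$ equals $1/2$. Let $A\subset E'$ be the step of the filtration whose factors are the $F_i$ with $b_i=0$. The sheaf $B:=E'/A$ is torsion free of rank $\rho+k=\rho$.

We claim that $A$ is saturated in $E$. Let $\overline A$ be its saturation. Since $\overline A\cap E'=A$, the quotient $\overline A/A$ is a subsheaf of $Q$, say of rank $l$ on $C$. Then
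\[
c_1(\overline A)\cdot C=\mu\rk A+2h(l-P/2).
\]
The semi-stability of $E$ gives $l=0$. As $Q$ is torsion free on $C$, we get $\overline A=A$.

Thus $G:=E/A$ is torsion free of rank $\rho$, and $G/B=Q$. Hence $G\subset B(C)$. These two sheaves have the same rank and the same $c_1$, so $B(C)/G$ has finite length. We have
\[
[E]=\sum_i[F_i(b_iC)]-[B(C)/G],
\]
and the length is $t$ by \eqref{eq:tau}. So $[B(C)/G]$ is a sum of $t$ classes of skyscraper sheaves. They are simple with isotropic Mukai vectors, and (3) follows from Proposition \ref{prop:rank}.
\end{proof}

\subsection{Lower bounds on an abelian surface}
From here until section \ref{subsect:K3}, $X$ is an abelian surface. Since $v_i^2\geq0$, \eqref{eq:main} and \eqref{eq:kappa} give
\begin{equation}\label{eq:lower}
N\geq re+hr\sum_ir_i|u_i|(1-|u_i|).
\end{equation}
By \eqref{eq:pair} and the Hodge index theorem,
\begin{equation}\label{eq:wiwj}
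\langle w_i,w_j\rangle\geq-hr_ir_j(u_i-u_j)^2.
\end{equation}
The order of the filtration is no longer needed. We renumber the factors so that $|u_1|\geq\dots\geq|u_s|$, and define the integers
\[
n_j:=\langle w_j,\ \tau+w_1+\dots+w_{j-1}\rangle .
\]
Since $w_i^2=v_i^2$ and $\tau^2=2hk^2$, expanding $v^2=(\tau+\sum w_i)^2$ gives
\begin{equation}\label{eq:sum}
N=\sum_jn_j+hk^2.
\end{equation}

\begin{lem}\label{lem:integers}
We have $n_j\geq r_j\bigl(e+hP(\tfrac12-|u_j|)\bigr)\geq0$. In particular $n_j\geq1$ if $e>0$, or if $P>0$ and $|u_j|<1/2$.
\end{lem}

\begin{proof}
By \eqref{eq:tau},
\begin{equation}\label{eq:wtau}
\langle w_j,\tau\rangle=r_j(t-2hku_j)=r_je+hr_j\sum_ir_i(|u_i|-2u_iu_j).
\end{equation}
Adding \eqref{eq:wiwj} for $i<j$, we get
\[
\frac{n_j}{r_j}\geq e+h\sum_{i<j}r_i(|u_i|-u_i^2-u_j^2)+h\sum_{i\geq j}r_i(|u_i|-2u_iu_j).
\]
For $i<j$, we have $u_i^2\leq|u_i|/2$ and $u_j^2\leq|u_i||u_j|$. For $i\geq j$, we have $|u_i|-2u_iu_j\geq|u_i|(1-2|u_j|)$. So each bracket is at least $|u_i|(1/2-|u_j|)$.
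\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Let $F\subset E$ be a saturated subsheaf. Then $F|_C\to E|_C$ is injective and $\deg F|_C=c_1(F)\cdot C$. This proves the ``only if'' part of (1).

Conversely, let $E$ be generic and $\mu_C$-stable, with $r\geq3$ and $h\geq4$. Suppose that $E|_C$ is not a stable bundle, and use the notation above.

In case (i), $E'$ contains $E(-C)$ with finite colength, so it is $\mu_C$-stable. Hence $s=1$, $P=0$ and $t=e$. Then $N=re$ by \eqref{eq:Eprime}, which contradicts Lemma \ref{lem:upper} (3). So (ii) holds, and $u_i\neq0$ for all $i$ by \eqref{eq:strict}. We distinguish two cases.

\smallskip
(a) \emph{Assume that $P\geq1$.} By \eqref{eq:lower}, $N\geq hrP/2\geq hr/2$. Equality would force $|u_i|=1/2$ for all $i$ and $P=1$, that is, $r=2$. So $N>hr/2$. By Lemma \ref{lem:upper} (1), $N\leq s+h$. Therefore
\[
r\geq s>\frac{h(r-2)}{2}\geq2(r-2).
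\]
It follows that $r=s=3$ and $h\in\{4,5\}$.

If $\rho=1$, then $\sum x_i=1$, and an inequality $x_i>1/2$ would give $P=2(1-x_i)<1$. So $0<x_i\leq1/2$ for all $i$. If $\rho=2$, the same holds for the numbers $1-x_i$. In both cases the integers
\[
(c_1(F_i)-c_1(F_j))\cdot C=2h(x_j-x_i)
\]
have absolute value at most $h-1$. By \eqref{eq:pair} and the Hodge index theorem,
\[
\langle v_i,v_j\rangle\geq-\frac{(h-1)^2}{4h}>-1,
\]
so $\langle v_i,v_j\rangle\geq0$. Thus $v(E')^2\geq\sum v_i^2$, and \eqref{eq:Eprime} gives $N\geq2h>h+3$. This is a contradiction.

\smallskip
(b) \emph{Assume that $P<1$.} Then $k=0$, and $t\geq hP$ is a positive integer. By \eqref{eq:half}, $|u_i|\leq P/2<1/2$, and both signs occur among the $u_i$. In particular $s\geq 2$. We have $n_1=r_1t$ by \eqref{eq:wtau}, and $n_j\geq1$ for all $j$ by Lemma \ref{lem:integers}. On the other hand, $\sum n_j=N\leq s-1+t$. Hence
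\begin{equation}\label{eq:ones}
r_1=1,\qquad n_j=1\quad(j\geq2).
\end{equation}
By \eqref{eq:lower}, $rt/2<N\leq r-1+t$. Thus $(r-2)(t-2)<2$, and so $t\leq3$.

For $i<j$ we have
\[
(u_i-u_j)^2\leq|u_i|(|u_1|+|u_j|)-2u_iu_j,
\]
and the right-hand side is non-negative for every $i$. We sum it over all $i$ with weights $r_i$. Using $k=0$, \eqref{eq:wiwj} and $hP\leq t$, we obtain
\begin{equation}\label{eq:nj}
n_j\geq r_j\bigl(t-hP(|u_1|+|u_j|)\bigr)\geq r_jt\,(1-|u_1|-|u_j|).
\end{equation}
Since $h\geq4$, we have $|u_1|\leq P/2\leq t/8$ and $|u_s|\leq P/r\leq t/12$. If $t=2$ or $3$, then $n_s\geq t(1-5t/24)>1$, which contradicts \eqref{eq:ones}.

So $t=1$. Then $n_j\geq3r_j/4$ by \eqref{eq:nj}. Hence all $r_j$ equal $1$, and $s=r\geq3$. By \eqref{eq:wiwj}, $\langle w_i,w_j\rangle\geq-hP^2\geq-1/h$, so these integers are non-negative. Since $n_j=1+\sum_{i<j}\langle w_i,w_j\rangle$, they vanish for $i\neq j$.

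Choose $i,j$ with $u_i>0>u_j$, and set $D:=c_1(w_i)-c_1(w_j)$. There is a third factor, so $u_i-u_j<P\leq1/h$. Hence $0<D\cdot C<2$, that is, $D\cdot C=1$. By \eqref{eq:pair}, $D^2=w_i^2+w_j^2\geq0$. This contradicts Lemma \ref{lem:degone}, and (1) is proved.

\smallskip
We prove (2). Every point of $X$ lies on a curve of large genus with class proportional to $H$. So by (1), a general $\mu_H$-stable sheaf is locally free.

Let $E\in\Spl(v)$ be any $\mu_H$-stable bundle, and $C\equiv mH$ a curve on which it is not stable. Then (ii) holds and $u_1\neq0$. Since $u_1=(\zeta_1\cdot H)/(C\cdot H)$ and $rr_1\zeta_1$ is integral, we get $rP\geq1/(C\cdot H)$. By \eqref{eq:lower},
\[
v^2\geq2N\geq hrP\geq \frac{h}{C\cdot H}=\frac m2 .
\]
So only finitely many classes occur, and the curves in these classes form a bounded family. The bundles which fail to be stable on one of these curves of genus at least $5$ thus form a constructible set. By (1), it contains no generic sheaf. Hence its closure is nowhere dense.
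\qed

\subsection{Proof of Theorem \ref{thm:fixed}}
We enlarge $\Bbbk$ so that $C$ is defined over it. The conclusions of (1) and (2) are open conditions, so it suffices to prove them for a generic $E$. Suppose that $E|_C$ is not a stable bundle. By Lemma \ref{lem:upper} (2) and \eqref{eq:sum},
\begin{equation}\label{eq:fixed}
\sum_jn_j+hk^2\leq s-1
\end{equation}
for every choice of the $b_i$. If $e>0$, then all $n_j\geq1$, which is impossible. This proves (1).

Assume now that $E$ is $\mu_C$-stable. Then $e=0$, (ii) holds, and all $u_i$ are non-zero. We shall show that $(v,C)$ is exceptional. We set
\[
J:=\{j\mid x_j=1/2\},\qquad r_J:=\sum_{j\in J}r_j,\qquad k_0:=\sum_{i\notin J}r_iu_i.
\]
By giving all $b_j$, $j\in J$, the same suitable value, we can arrange that $|k|=|k_0|+r_J/2$. Lemma \ref{lem:integers} and \eqref{eq:fixed} give
\[
k^2\leq hk^2\leq\#J-1\leq r_J-1\leq2|k|-1.
\]
Hence $|k|=1$ and all these are equalities. Thus $h=1$, $J=\{1,2\}$, $r_1=r_2=1$ and $k_0=0$.

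We take $b_1=b_2=1$, so that $u_1=u_2=1/2$ and $k=1$. Then \eqref{eq:fixed} forces $n_1=n_2=0$. By \eqref{eq:wtau},
\[
0=n_1=\sum_ir_i(|u_i|-u_i).
\]
So all $u_i$ are positive. Since $k_0=0$, there is no index outside $J$. Therefore $r=s=2$ and $\rho=1$.

Now $\langle w_2,\tau\rangle=0$ by \eqref{eq:wtau}, and so $\langle v_1,v_2\rangle=\langle w_1,w_2\rangle=n_2=0$. The factors $F_1$ and $F_2$ have the same slope. By \eqref{eq:pair} and the Hodge index theorem, $v_1^2=v_2^2=0$ and $c_1(F_1)=c_1(F_2)=:D$. Hence $c_1(E)=2D+C$, and $v^2=2N=2$. This means that $v=(2,C,0)e^D$, and (2) is proved. Assertion (3) is Proposition \ref{prop:exc} in the Appendix.
\qed

\subsection{Change of the polarization}\label{subsect:pol}
Corollary \ref{cor:any} follows from Theorem \ref{thm:all} and the next lemma. The role of isotropic vectors $u$ with $\langle u,v\rangle=\pm1$ in such statements is known from the work of Yoshioka (\cite[Thm.\ 4.14]{Y1}, \cite[Thm.\ 3.1]{Y2}), who constrains the filtration of a general object by means of the Albanese map. We give a proof in the generality that we need.

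We use the following standard fact \cite[Lem.\ 4.C.5]{HL}. Let $H$ and $L$ be ample. If $E$ is $\mu_H$-semi-stable and not $\mu_L$-stable, then $E$ is properly $\mu_{L'}$-semi-stable for an ample $\mathbb{Q}$-divisor $L'$ on the segment from $H$ to $L$.

\begin{lem}
Assume that $v^2>0$ and that there is no isotropic $u$ with $\langle u,v\rangle=1$. Then a generic $\mu_H$-semi-stable sheaf $E\in\Spl(v)$ is $\mu_L$-stable for every ample $L$.
\end{lem}

\begin{proof}
Otherwise $E$ has a filtration with $s\geq2$ torsion free $\mu_{L'}$-stable factors of the same slope. Let $v_1,\dots,v_s$ be their Mukai vectors. Proposition \ref{prop:rank} gives
\[
\sum_{i<j}\langle v_i,v_j\rangle\leq s-1.
\]
By \eqref{eq:pair} and the Hodge index theorem, $\langle v_i,v_j\rangle\geq(v_i^2v_j^2)^{1/2}$. Moreover $\langle v_i,v_j\rangle=0$ if and only if $v_i$ and $v_j$ are isotropic and proportional.

So the condition ``$i=j$ or $\langle v_i,v_j\rangle=0$'' is an equivalence relation. It has at least two classes, since $v^2>0$. A class of size $m$ contributes at least $m(s-m)\geq s-1$ to the sum. Hence, after renumbering, the classes are $\{1,\dots,s-1\}$ and $\{s\}$, and $\langle v_i,v_s\rangle=1$ for $i<s$.

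If $s\geq3$, then $v_1^2=0$. If $s=2$, then $v_1^2v_2^2\leq1$, and we may again assume that $v_1^2=0$. In both cases $\langle v_1,v\rangle=1$, a contradiction.
\end{proof}

\subsection{The case where $X$ is a $K3$ surface}\label{subsect:K3}
Here the factors can be rigid, and we replace Lemma \ref{lem:integers} by the following estimate.

\begin{lem}\label{lem:K3}
Let $v$ have rank $r$. Let $v_1,\dots,v_s$, $s\geq2$, be Mukai vectors of ranks $r_i>0$ with $\sum r_i=r$ and $v_i^2\geq-2$. Assume that
\[
\frac{v^2}{r}\geq\sum_i\frac{v_i^2}{r_i}+\kappa,\qquad
S:=\sum_i(v_i^2+2)\geq v^2+2-2\gamma
\]
for some $\kappa,\gamma\geq0$.
\begin{enumerate}
\item If $\gamma=0$, then $v^2\leq2r(r-1)$.
\item If $\gamma\leq\kappa+1$ and $r\geq4$, then $v^2\leq2r^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We set $r':=\max r_i\leq r-1$. Since $\sum2/r_i\leq2/r'+2(r-r')$, we have
\begin{equation}\label{eq:K3}
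\frac{v^2}{r}\geq\frac{S-2}{r'}-2(r-r')+\kappa.
\end{equation}
If $\gamma=0$, then $S-2\geq v^2$, and we get $v^2\leq2rr'$. This proves (1).

In (2), we have $S\geq v^2-2\kappa$. If $r'\geq2$, then \eqref{eq:K3} gives
\[
v^2\leq2rr'+\frac{2r}{r-r'}\leq2r^2.
\]
If $r'=1$, then $S\geq0$ implies $v^2/r\geq S/2+\kappa-2r\geq v^2/2-2r$. Hence $v^2\leq4r^2/(r-2)\leq2r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Let $E$ be generic and $\mu_H$-semi-stable. For (1), we assume that $C$ is defined over $\Bbbk$.

Suppose that $E$ is properly $\mu_{L'}$-semi-stable for an ample $L'$. Let $v_i$ be the Mukai vectors of its torsion free stable factors, and $r_i$ their ranks. By \eqref{eq:coord} and the Hodge index theorem,
\[
\frac{v^2}{r}=\sum_i\frac{v_i^2}{r_i}-\sum_ir_i(\delta(v)-\delta(v_i))^2\geq\sum_i\frac{v_i^2}{r_i}.
\]
Proposition \ref{prop:rank} and Lemma \ref{lem:K3} (1) then contradict $v^2>2r(r-1)$. By the fact recalled in section \ref{subsect:pol}, $E$ is $\mu_L$-stable for every ample $L$. As every curve $C$ is nef, $E$ is $\mu_C$-semi-stable.

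Suppose that $E|_C$ is not a stable bundle, and use the notation of section \ref{subsect:elem}. By Lemma \ref{lem:upper}, $N\leq s-1+\gamma$. Here we take $\gamma=0$ for (1). For (2), we take $\gamma=g$ if $P\geq1$, and $\gamma=t$ if $P<1$. In both of the latter cases, $\gamma\leq\kappa+1$ by \eqref{eq:kappa}.

If $s\geq2$, then \eqref{eq:main} and Lemma \ref{lem:K3} contradict the assumption on $v^2$. If $s=1$, then \eqref{eq:Eprime} gives
\[
0<h\rho(r-\rho)+re=N\leq\gamma.
\]
This is impossible for (1). For (2), either $\rho<r$ and $N\geq3h>g$, contrary to Lemma \ref{lem:upper} (1), or $\rho=r$, $P=0$ and $N=re>e=\gamma$. So $E|_C$ is a stable bundle. In (1), this is an open condition, and hence it holds for a general $E$.
\end{proof}

\section{Appendix}

For an abelian surface $X$, we set $\widehat X:=\Pic^0(X)$. We denote by $\Phi:\mathbf{D}(X)\to\mathbf{D}(\widehat X)$ the equivalence defined by the Poincar\'e bundle \cite{Mu1}. Let $E$ be a $\mu$-stable sheaf of positive degree. Then $H^2(X,E\otimes\alpha)=0$ for all $\alpha\in\widehat X$. So $\Phi(E)$ is represented by a complex of vector bundles $V_0\to V_1$, whose fiber at $\alpha$ computes $H^*(X,E\otimes\alpha)$.

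\subsection{The exceptional pair}
\begin{prop}\label{prop:exc}
Let $(v,C)$ be exceptional. There are $\mu_C$-stable sheaves $E$ with $v(E)=v$. They are locally free, and $E|_C$ is never stable.
\end{prop}

\begin{proof}
We may assume that $v=(2,C,0)$, so that the slope is $1$. The curve $C$ generates $X$, so its geometric genus is $2$ and it is smooth. Every effective divisor algebraically equivalent to $C$ is a translate of $C$. By Lemma \ref{lem:degone}, every non-zero effective divisor has degree at least $2$ on $C$.

For $p\in C$ we have $h^1(I_p(C))=1$. Hence there is a non-trivial extension
\[
0\to\cO_X\to E\to I_p(C)\to0,
\]
and $v(E)=v$. Since $H^1(X,\cO_X(-C))=0$, the extension is also non-trivial locally at $p$, so $E$ is locally free. An invertible subsheaf of degree at least $1$ would map non-trivially to $I_p(C)$. It would then be $\cO_X(C-\Gamma)$ with $\Gamma>0$ and $\Gamma\cdot C\leq1$, which is impossible. So $E$ is $\mu_C$-stable.

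Now let $E$ be any $\mu_C$-stable sheaf with $v(E)=v$. Since
\[
0\leq v(E^{\vee\vee})^2=2-4\operatorname{length}(E^{\vee\vee}/E),
\]
$E$ is locally free. We have $\rk V_0=\rk V_1$ and $\Phi(E)\neq0$. So $H^0(X,E\otimes\alpha)\neq0$ on a subset of $\widehat X$ of positive dimension. The pairs $(\alpha,[f])$ with $0\neq f\in H^0(X,E\otimes\alpha)$ thus form a projective scheme $Y$ of positive dimension.

By stability, such an $f$ does not vanish on a divisor. As $c_2(E\otimes\alpha)=1$, it vanishes at exactly one point. Two distinct points $(\alpha,[f])$, $(\alpha',[f'])$ of $Y$ define distinct saturated subsheaves of $E$, so $f\wedge f'\neq0$. The divisor of $f\wedge f'$ is a translate of $C$, hence smooth. Therefore $f$ and $f'$ have different zeros.

The zeros thus form an infinite closed subset of $X$, which meets the ample curve $C$. If $f$ vanishes at $p\in C$, then $\alpha^{-1}|_C(p)$ is a subsheaf of $E|_C$ of degree $1$. Hence $E|_C$ is not stable.
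\end{proof}

\subsection{Sharpness of the bounds}
Let $X$ be an abelian or a $K3$ surface with $\NS(X)=\ZZ H$, and let $v=(r,H,a)$ with $r\geq2$ and $a\leq0$. Then Gieseker stable sheaves with Mukai vector $v$ exist \cite{Y1}. They are $\mu_H$-stable, because $c_1=H$.

\begin{prop}\label{prop:sharp}
Let $X$ be abelian, $H^2=2g-2$ and $v=(r,H,-1)$. Assume that $r=2$, or that $(r,g)=(3,4)$. Then for a general $\mu_H$-stable $E\in\Spl(v)$, there is a curve $C$ of class $H$ such that $E|_C$ is not a stable bundle.
\end{prop}

\begin{proof}
We set $W:=\{\alpha\in\widehat X\mid H^0(X,E\otimes\alpha)\neq0\}$. We claim that $W$ has at least $r$ points for a general $E$.

Assume that $W$ is finite. Since $\rk V_1=\rk V_0+1$, the complex $\Phi(E)[1]$ is then a torsion free sheaf $I_Z\otimes L$ of rank one. The subscheme $Z$ has support $W$ and length $v^2/2=g-1+r$. We deform $Z$ to a reduced subscheme and apply $\Phi^{-1}$. This shows that the sheaves with $\#W\geq r$ are dense. They form a constructible set, and the claim follows.

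Take distinct points $\alpha_1,\dots,\alpha_r\in W$ and non-zero maps $\alpha_i^{-1}\to E$. Their sum $\varphi:\bigoplus\alpha_i^{-1}\to E$ is injective. Indeed, an image of rank less than $r$ would have degree $\geq0$ as a quotient, and degree $\leq0$ by the stability of $E$. The kernel would then be saturated of degree $0$, hence a sum of some of the $\alpha_i^{-1}$, which is absurd.

The divisor $C$ of $\det\varphi$ has class $H$, so it is integral. The cokernel $Q$ of $\varphi$ is a torsion free sheaf of rank one on $C$ with $\chi(Q)=-1$. Under our assumption,
\[
\deg Q=g-2\leq\frac{2g-2}{r}=\mu_C(E).
\]
So $E|_C$ is not a stable bundle.
\end{proof}

\begin{prop}\label{prop:K3sharp}
Let $X$ be a $K3$ surface with $H^2=2g-2$. For an integer $n\geq0$, we set $r:=g(n+2)-1$ and $v:=(r,H,-n)$. Then no $\mu_H$-stable $E\in\Spl(v)$ restricts to a semi-stable bundle on a smooth curve $C\in|H|$. If $g=2$, then $v^2=(r-1)(r-2)$.
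\end{prop}

\begin{proof}
By stability, $H^2(X,E)=H^0(X,E(-H))=0$. So $h^0(E|_C)\geq\chi(E)=r-n$. By \cite{BGN}, a semi-stable bundle on $C$ of rank $r$ and degree $0<d\leq r$ with $m\geq1$ independent sections satisfies $r\leq d+(r-m)g$. For $d=2g-2$ and $m=r-n$, this reads $r\leq r-1$, a contradiction. Finally $v^2=2g-2+2rn$, which equals $(r-1)(r-2)$ for $g=2$.
\end{proof}

\end{document}
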